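\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathcal F}
\newcommand{\ind}{\mathbf 1}

\title[A short proof of transience for balanced excited walks]{A short proof of transience for three overlapping balanced excited random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The balanced excited walk $M(3,2,2)$ takes a simple random walk step
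parallel to the $xy$-plane when it stands on a new vertex of $\ZZ^3$, and
parallel to the $yz$-plane otherwise. Qin recently proved that it escapes
to infinity at rate $n^{1/2+o(1)}$, and that its expected number of visits
to a given vertex after time $n$ is $O(\exp\{-c(\log n)^{1/4}\})$. We give
a short proof of both statements, which also improves the exponent $1/4$
to $1/3$. The proof bounds the quadratic variation of the logarithm of the
distance and applies Azuma's inequality. It covers $M(3,3,2)$ and
$M(4,3,2)$ as well.
\end{abstract}
\maketitle

\section{Introduction}

An excited random walk uses one step distribution at new vertices and
another at vertices it has seen before. The original model of Benjamini
and Wilson \cite{BW} has a drift at new vertices; the survey \cite{KZ}
describes the work that grew out of it. In the balanced models of
Benjamini, Kozma and Schapira \cite{BKS} neither distribution has a
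drift, so the walk is a martingale. Peres, Popov and Sousi \cite{PPS}
showed that any adapted choice between two centered, bounded,
full-dimensional step laws on $\RR^3$ produces a transient walk. For the
walks considered here at least one of the laws is degenerate, and the
rule for choosing between them has to be used.

\subsection{The model and main results}
Fix integers $1\le d_1,d_2\le d$ with $d_1+d_2\ge d$. The walk
$M(d,d_1,d_2)$ is the nearest-neighbor process $S$ on $\ZZ^d$, with
$S_0=0$, defined as follows. If $S_k\notin\{S_0,\ldots,S_{k-1}\}$, we call
$k$ a \emph{first departure}, and $S_{k+1}-S_k$ is a simple random walk
step in the first $d_1$ coordinates. Otherwise $k$ is a \emph{later
departure}, and the step is a simple random walk step in the last $d_2$
coordinates. The model is \emph{overlapping} when $d_1+d_2>d$.

Transience was established for $M(4,2,2)$ in \cite{BKS}, for $M(3,1,2)$
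by Peres, Schapira and Sousi \cite{PSS}, and for $M(3,2,1)$ and
$M(3,3,1)$ by Peres and Qin \cite{PQ}. The overlapping models are due to
Camarena, Panizo and Ram\'irez \cite{CPR}, who left only $M(4,3,2)$ open
in dimensions $d\ge4$. Qin \cite{Qin} settled all the cases that remained
for $d\ge3$. Two of them, $M(3,1,3)$ and $M(3,2,3)$, follow quickly from
a criterion in \cite{PPS}, and we do not revisit them. The main theorems
of \cite{Qin} concern the other three. We reprove those theorems in the
following slightly stronger form, where $|\cdot|$ is the Euclidean norm.

\begin{theorem}\label{thm-main}
There are constants $c,C>0$ such that the $M(3,2,2)$ walk satisfies, for
every vertex $v$,
\begin{equation}\label{eq-tail}
 \sum_{k\ge n}\PP(S_k=v)\le C\exp\{-c(\log n)^{1/3}\},\qquad n\ge3,
\end{equation}
and
\begin{equation}\label{eq-escape}
 \lim_{n\to\infty}\frac{\log(1+|S_n-v|)}{\log n}=\frac12
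 \qquad\text{almost surely}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm-other}
The conclusions of Theorem \ref{thm-main} are also true for $M(3,3,2)$
and for $M(4,3,2)$.
\end{theorem}

In \cite[Theorems 1.1 and 1.2]{Qin}, the bound \eqref{eq-tail} has
exponent $1/4$ and a prefactor that may depend on $v$.

\subsection{Proof strategy}
Take $v$ as the origin, put $L=\log n$, and let $\rho$ be a smoothed
version of the norm. Since $\log\rho$ is subharmonic on every plane,
$\log\rho(S_k)$ is a submartingale up to a negligible error. Its
quadratic variation is at most a constant times the \emph{clock}
\[
 A_n=\sum_{k<n}\rho(S_k)^{-2}.
\]
A return to the origin from a polynomial distance makes $\log\rho(S_k)$
fall by an amount of order $L$. By Azuma's inequality, the probability
of such a fall while the clock is below $t$ is at most
$C\exp(-cL^2/t)$. So we only need to show that the clock is much smaller
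than $L^2$, and we prove that $A_n\le CL^{5/3}$ with high probability.

To do so we use three test functions. None of them can increase by more
than $L$ along a path of $n$ steps, so each has accumulated drift $O(L)$.
This shows that the time spent at angle more than $\delta$ from the plane
$\{x=0\}$ contributes $O(L/\delta)$ to the clock, while the first
departures at angle at most $\delta$ contribute $O(\delta L)$. For
$\delta=L^{-2/3}$, visits to a vertex in excess of $\delta^{-2}$ are
negligible. Hence all departures at angle at most $\delta$ together
contribute $O(L/\delta)$ too.

Several ingredients come from \cite{Qin}. Our test functions are smoothed
versions of the three summands in the exponent of Qin's Lyapunov function,
which was in turn inspired by \cite{PPS}, and Lemma \ref{lem-test} adapts
the calculation in \cite[Lemma 3.2]{Qin}. The projections, the symmetry
used in Section \ref{sec-other} and the final dyadic summation are also
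taken from \cite{Qin}. Forcing a later departure by reversing a step is a
device used in \cite{PSS,CPR,Qin}. The sum $A_n$ is the discrete form of
the classical clock in the skew-product representation of Brownian motion.

The new step is the reduction to a bound on the clock. The proof in
\cite{Qin} seeks an outward drift at every scale, conditionally on the
past, and must therefore show that earlier visits have not used up too
many first departures. This takes Green-function estimates for sets, a
sparsity bound for the planar range, Kalikow's averaging in cubes, and an
iteration over cube exits. We use none of these. The clock is estimated
once, from time zero, and on that time interval every visited vertex has
its first departure. The only random walk estimate we quote is
\eqref{eq-DE} below.

From now on we translate $v$ to the origin, so that $S_0$ is an arbitrary
deterministic vertex, and we set $\FF_k=\sigma(S_0,\ldots,S_k)$. The
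letters $c,C$ stand for positive constants, not always the same, that
depend only on the parameters shown as subscripts. Neither these
constants nor the meaning of ``large $n$'' depend on $S_0$.

\section{Return and martingale estimates}\label{sec-prelim}

In this section and the next, $S$ is the $M(3,2,2)$ walk. The first lemma
says that the walk often comes back to its current position, but seldom
does so much more than $\log n$ times in $n$ steps. Let $\gamma_n$ be the
probability that planar simple random walk does not return to its
starting point in its first $n$ steps. Dvoretzky and Erd\H{o}s \cite{DE}
proved that $\gamma_n\sim\pi/\log n$, so
\begin{equation}\label{eq-DE}
 \gamma_n\ge c/\log n,\qquad n\ge2 .
\end{equation}

\begin{lemma}\label{lem-return}
Let $N_{k,n}=\#\{j\in(k,k+n]:S_j=S_k\}$. For all integers $k\ge0$,
$n\ge2$ and $K\ge1$,
\begin{align}
 \PP(S_{k+2}=S_k\mid\FF_k)&\ge c,\label{eq-back}\\
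 \PP(N_{k,n}\ge K\mid\FF_k)&\le\exp(-cK/\log n).\label{eq-many}
\end{align}
\end{lemma}
\begin{proof}
Whatever the past, each of the two steps parallel to the $y$ axis has
probability $1/4$. This gives \eqref{eq-back} with $c=1/8$. The map
$(x,y,z)\mapsto(x+z,y)$ sends both step laws to the uniform law on the
four unit vectors of $\ZZ^2$. Given $\FF_k$, the image of
$(S_{k+j})_{j\ge0}$ is therefore a planar simple random walk. If
$N_{k,n}\ge K$, its first $K$ excursions from its starting point all have
length at most $n$. This has probability $(1-\gamma_n)^K$, and
\eqref{eq-DE} gives \eqref{eq-many}.
\end{proof}

We also recall the standard form of the Azuma--Hoeffding inequality in
which the bounds on the increments may depend on the past.

\begin{lemma}\label{lem-azuma}
Let $M$ be an $(\FF_k)$-martingale with $M_0=0$ and
$|M_{k+1}-M_k|\le b_k$, where $b_k$ is $\FF_k$-measurable. If
$\sum_kb_k^2\le B$ almost surely for a constant $B>0$, then
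\[
 \PP\Bigl(\sup_k|M_k|>s\Bigr)\le2\exp\{-s^2/(2B)\},\qquad s>0.
\]
\end{lemma}
\begin{proof}
By convexity,
$\EE[e^{\lambda(M_{k+1}-M_k)}\mid\FF_k]\le\cosh(\lambda b_k)
\le e^{\lambda^2b_k^2/2}$. Hence
$\exp(\lambda M_k-\frac{\lambda^2}2\sum_{j<k}b_j^2)$ is a nonnegative
supermartingale. Apply the maximal inequality with $\lambda=\pm s/B$.
\end{proof}

\section{The walk \texorpdfstring{$M(3,2,2)$}{M(3,2,2)}}\label{sec-main}

Fix a large integer $n$, and put $L=\log n$ and $\delta=L^{-2/3}$. For
$u=(x,y,z)\in\RR^3$ define
\[
 \rho=\bigl(|u|^2+\sqrt n\bigr)^{1/2},\qquad
 \theta=\frac x\rho,\qquad
 \beta=\frac{x^2+\sqrt n}{\rho^2},\qquad
 W=\{u:|\theta(u)|\le\delta\}.
\]
Note that $\theta^2\le\beta\le1$, and that $\rho$ is $1$-Lipschitz with
$\rho\ge n^{1/4}$. Our goal is Proposition \ref{prop-fall}, which bounds
the probability of a large fall of $\log\rho(S_k)$ before time $n$.

\subsection{Three test functions and the clock}
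Write $\Delta_{xy}=\partial_{xx}+\partial_{yy}$, and similarly for the
other coordinate planes. The test functions are
\[
 f_1=\log\rho,\qquad f_2=\theta^2,\qquad f_3=\sqrt{\delta^2+\theta^2}.
\]
They are ordered so that the negative terms in each row of the next lemma
can be controlled by means of the rows above it.

\begin{lemma}\label{lem-test}
For large $n$, the following inequalities hold everywhere on $\RR^3$:
\begin{align}
 \rho^2\Delta_{xy}f_1&\ge0,
   &\rho^2\Delta_{yz}f_1&\ge2\beta,\label{eq-row1}\\
 \rho^2\Delta_{xy}f_2&\ge2-12\beta,
   &\rho^2\Delta_{yz}f_2&\ge-6\beta,\label{eq-row2}\\
 \rho^2\Delta_{xy}f_3&\ge\frac1{4\delta}\ind_W-4,
   &\rho^2\Delta_{yz}f_3&\ge\frac\delta2\ind_{W^c}-3\beta.\label{eq-row3}
\end{align}
The first and third partial derivatives of each $f_i$ are bounded in
absolute value by $C\rho^{-1}$ and $C\delta^{-2}\rho^{-3}$, respectively.
\end{lemma}
\begin{proof}
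Let $\tilde\beta=(z^2+\sqrt n)/\rho^2\in[0,1]$. From
$\partial_{ii}\log\rho=\rho^{-2}-2u_i^2\rho^{-4}$ we get
$\rho^2\Delta_{xy}f_1=2\tilde\beta$ and $\rho^2\Delta_{yz}f_1=2\beta$,
which proves \eqref{eq-row1}. From $\partial_i\rho^{-1}=-u_i\rho^{-3}$
and $\partial_{ii}\rho^{-1}=3u_i^2\rho^{-5}-\rho^{-3}$ we get
\[
 \rho\,\partial_x\theta=1-\theta^2,\qquad
 \rho^2\Delta_{xy}\theta=-(1+3\tilde\beta)\theta,\qquad
 \rho^2\Delta_{yz}\theta=(1-3\beta)\theta .
\]
If $\varphi$ is smooth, even and convex, then $\varphi''\ge0$ and
$\theta\varphi'(\theta)\ge0$, so by the chain rule
\[
 \rho^2\Delta_{xy}\varphi(\theta)
   \ge(1-\theta^2)^2\varphi''(\theta)-4\theta\varphi'(\theta),\qquad
 \rho^2\Delta_{yz}\varphi(\theta)\ge(1-3\beta)\,\theta\varphi'(\theta).
\]
The choice $\varphi(\theta)=\theta^2$ gives \eqref{eq-row2}. For
$\varphi(\theta)=\sqrt{\delta^2+\theta^2}$ we have
\[
 \theta\varphi'(\theta)=\frac{\theta^2}{\sqrt{\delta^2+\theta^2}}\le1,
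 \qquad
 \varphi''(\theta)=\frac{\delta^2}{(\delta^2+\theta^2)^{3/2}} .
\]
On $W^c$ the first quantity is at least $\delta/\sqrt2$. On $W$ the second
is at least $1/(2\sqrt2\,\delta)$, and $(1-\theta^2)^2\ge1/\sqrt2$ once
$\delta\le1/3$. This gives \eqref{eq-row3}.

Finally, $\rho$ is the norm of $(x,y,z,w)\in\RR^4$ at $w=n^{1/4}$. By
homogeneity in $\RR^4$, the derivatives of $\log\rho$ and $\theta$ of
order $j\in\{1,2,3\}$ are bounded by $C\rho^{-j}$. Both choices of
$\varphi$ satisfy $|\varphi^{(j)}|\le C\delta^{1-j}$ on $[-1,1]$ for these
$j$, so the last assertion follows from the chain rule.
\end{proof}

Let $t=aL^{5/3}$, where the constant $a\ge1$ will be chosen in the proof
of Proposition \ref{prop-fall}. We stop the walk at time $n$ or when the
clock reaches $t$, whichever comes first:
\[
 A_m=\sum_{k<m}\rho(S_k)^{-2},\qquad T=n\wedge\inf\{m:A_m\ge t\}.
\]
Then $\{k<T\}\in\FF_k$ and $A_T\le t+1$. For a function $g$ on $\RR^3$,
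put
\[
 \mu(g)=\sum_{k<T}\frac{g(S_k)}{\rho(S_k)^2}=\mu_1(g)+\mu_2(g),
\]
where $\mu_1$ collects the terms from first departures and $\mu_2$ those
from later departures. We identify sets with their indicators, and note
that $\mu(1)=A_T$. Let $\mathcal L_k=\Delta_{xy}$ if $k$ is a first
departure, and $\mathcal L_k=\Delta_{yz}$ otherwise.

The next lemma contains all the probability needed to bound the clock. It
says that the test functions follow their drifts, and it compares $\mu$
with each of its two parts.

\begin{lemma}\label{lem-good}
Let $n$ be large, depending on $a$, and let $1\le s\le L$. Outside an
event of probability at most $C_a\exp(-c_as^2L^{-5/3})$, we have
\begin{equation}\label{eq-drift}
 \Bigl|f(S_m)-f(S_j)-\frac14\sum_{j\le k<m}\mathcal L_kf(S_k)\Bigr|\le3s
\end{equation}
for all $f\in\{f_1,f_2,f_3\}$ and $0\le j\le m\le T$, and also
\begin{align}
 \mu(\beta)&\le C\mu_2(\beta)+C,\label{eq-later}\\
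 \mu(W)&\le2\delta^{-2}\mu_1(W)+1.\label{eq-first}
\end{align}
The constant $C$ in \eqref{eq-later} does not depend on $a$.
\end{lemma}
\begin{proof}
For \eqref{eq-drift}, consider the martingale
$M_m=\sum_{k<m\wedge T}\bigl(f(S_{k+1})-\EE[f(S_{k+1})\mid\FF_k]\bigr)$.
By the gradient bound in Lemma \ref{lem-test}, we may apply Lemma
\ref{lem-azuma} with $b_k=C\ind_{\{k<T\}}/\rho(S_k)$ and $B=C^2(t+1)$.
Thus $\sup_m|M_m|\le s$ for all three functions, except with probability
at most $6\exp(-cs^2/t)$. By Taylor's formula,
\[
 \EE[f(S_{k+1})-f(S_k)\mid\FF_k]
 =\tfrac14\mathcal L_kf(S_k)+O\bigl(\delta^{-2}\rho(S_k)^{-3}\bigr).
\]
The absolute values of the errors for $k<T$ add up to at most
$C\delta^{-2}n^{-1/4}(t+1)\le1$. The left side of \eqref{eq-drift} is
then at most $2s+1\le3s$.

For \eqref{eq-later}, put $w_k=\beta(S_k)/\rho(S_k)^2\le n^{-1/2}$ and
\[
 D_k=\ind_{\{k<T\}}\,w_k
   \bigl(\PP(S_{k+2}=S_k\mid\FF_k)-\ind_{\{S_{k+2}=S_k\}}\bigr).
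\]
Each $D_k$ is $\FF_{k+2}$-measurable and centered given $\FF_k$, so
$\EE[D_jD_k]=0$ when $|j-k|\ge2$. Consequently
\[
 \PP\Bigl(\sum_kD_k>1\Bigr)\le\EE\Bigl[\Bigl(\sum_kD_k\Bigr)^2\Bigr]
 \le3\,\EE\sum_{k<T}w_k^2\le3n^{-1/2}(t+1).
\]
If $S_{k+2}=S_k$, then $k+2$ is a later departure and $w_{k+2}=w_k$. On
the event $\sum_kD_k\le1$, inequality \eqref{eq-back} therefore gives
\[
 c\,\mu(\beta)\le1+\sum_{k<T}w_k\ind_{\{S_{k+2}=S_k\}}\le3+\mu_2(\beta),
\]
where the two terms with $k\ge T-2$ were each bounded by one.

For \eqref{eq-first}, let $K=\lceil\delta^{-2}\rceil\le2\delta^{-2}$.
Since $T\le n$, a time $k<T$ with $N_{k,n}<K$ is one of the last $K$
visits to $S_k$ before $T$. Every vertex visited before $T$ has its first
departure before $T$. Grouping the times by vertex, we obtain
\[
 \mu(W)\le K\mu_1(W)+\sum_{k<T}\rho(S_k)^{-2}\ind_{\{N_{k,n}\ge K\}}.
\]
Condition the $k$th term of the last sum on $\FF_k$ and use
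\eqref{eq-many}. As $K/L\ge L^{1/3}$, the sum has mean at most
$(t+1)\exp(-cL^{1/3})$, which also bounds the probability that it exceeds
one.

Since $s^2L^{-5/3}\le L^{1/3}$, each of the three exceptional
probabilities is at most $C_a\exp(-c_as^2L^{-5/3})$.
\end{proof}

\subsection{Falls of the distance and the proof of Theorem \ref{thm-main}}
We now show, by a deterministic argument, that the conclusions of Lemma
\ref{lem-good} keep the clock below $t$ until time $n$.

\begin{proposition}\label{prop-fall}
For all large $n$ and all $1\le s\le L$,
\[
 \PP\bigl(\rho(S_m)<e^{-3s}\rho(S_j)\text{ for some }0\le j\le m\le n\bigr)
 \le C\exp(-cs^2L^{-5/3}).
\]
\end{proposition}
\begin{proof}
Assume \eqref{eq-drift}--\eqref{eq-first}. Each $f\in\{f_1,f_2,f_3\}$
satisfies $f(S_T)-f(S_0)\le L$, because
$\rho(S_T)\le\rho(S_0)+n\le n\rho(S_0)$ and $f_2,f_3$ take values in
$[0,2]$. Hence \eqref{eq-drift} with $j=0$ and $m=T$ gives
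\[
 \mu_1(\rho^2\Delta_{xy}f)+\mu_2(\rho^2\Delta_{yz}f)\le16L .
\]
We insert the three rows of Lemma \ref{lem-test} in turn. By
\eqref{eq-row1} we have $\mu_2(\beta)\le8L$, so $\mu(\beta)\le CL$ by
\eqref{eq-later}. Next, \eqref{eq-row2} gives
\[
 2\mu_1(1)\le16L+12\mu(\beta)\le CL,
\]
and then \eqref{eq-row3} gives
\[
 \frac1{4\delta}\mu_1(W)+\frac\delta2\mu_2(W^c)
 \le16L+4\mu_1(1)+3\mu(\beta)\le CL .
\]
Thus $\mu_2(W^c)\le CL/\delta$ and $\mu_1(W)\le C\delta L$. By
\eqref{eq-first}, the latter bound implies $\mu(W)\le CL/\delta$.
Altogether,
\[
 A_T\le\mu(W)+\mu_2(W^c)+\mu_1(1)\le C_0L/\delta=C_0L^{5/3},
\]
where $C_0$ does not depend on $a$. Choose $a=C_0+1$. Then $A_T<t$, which
forces $T=n$. Since $\mathcal L_kf_1\ge0$, inequality \eqref{eq-drift} now
gives $\log\rho(S_m)\ge\log\rho(S_j)-3s$ for all $0\le j\le m\le n$.
\end{proof}

\begin{remark}
For $s$ of order $L$, the exponent in Azuma's inequality is of order
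$L^2/(L/\delta)=\delta L$, and the exponent in the proof of
\eqref{eq-first} is of order $\delta^{-2}/L$. These agree at
$\delta=L^{-2/3}$, which accounts for the power $1/3$ in \eqref{eq-tail}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Fix $0<\varepsilon\le1/10$, and let $\tau$ be the first time $k$ with
$|S_k|\ge n^{1/2-\varepsilon}$. The steps are centered and have length
one, so $|S_k|^2-k$ is a martingale. Optional stopping gives
$\EE\tau\le(n^{1/2-\varepsilon}+1)^2$, whence
$\PP(\tau>n/2)\le8n^{-2\varepsilon}$. Apply Proposition \ref{prop-fall}
with $s=\varepsilon L/3$. If $\tau\le n/2$ and the event in the
proposition does not occur, then for large $n$ and all $k\in[n/2,n]$,
\[
 |S_k|^2=\rho(S_k)^2-\sqrt n\ge n^{-2\varepsilon}\rho(S_\tau)^2-\sqrt n
 \ge n^{1-4\varepsilon}-\sqrt n>n^{1-6\varepsilon}.
\]
After adjusting $C_\varepsilon$ to cover small $n$, we obtain
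\begin{equation}\label{eq-window}
 \PP\Bigl(\min_{n/2\le k\le n}|S_k|\le n^{1/2-3\varepsilon}\Bigr)
 \le C_\varepsilon\exp\{-c_\varepsilon(\log n)^{1/3}\},\qquad n\ge2 .
\end{equation}

This is summable along $n=2^j$. By Borel--Cantelli, almost surely
$|S_k|>k^{1/2-3\varepsilon}$ for all large $k$. In the other direction,
Lemma \ref{lem-azuma} applied to each coordinate up to time $k$ gives
$\PP(|S_k-S_0|>k^{1/2+\varepsilon})\le C\exp(-ck^{2\varepsilon})$, which
is summable in $k$. Since $\varepsilon$ can be arbitrarily small,
\eqref{eq-escape} follows.

Summing \eqref{eq-many} over $K$ shows that
$\EE[N_{k,n}\mid\FF_k]\le C\log n$. We decompose according to the first
$k\in[n/2,n]$ with $S_k=0$, and use \eqref{eq-window} with
$\varepsilon=1/10$, to get
\[
 \sum_{n/2\le k\le n}\PP(S_k=0)\le C(\log n)\exp\{-c(\log n)^{1/3}\}.
\]
The intervals $[2^{j-1},2^j]$ with $2^j\ge n$ cover $[n,\infty)$, so
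\[
 \sum_{k\ge n}\PP(S_k=0)\le C\sum_{j\ge\log_2n}j\,e^{-cj^{1/3}}
 \le C\exp\{-c'(\log n)^{1/3}\}
\]
for some $c'>0$. This is \eqref{eq-tail}.
\end{proof}

\section{The walks \texorpdfstring{$M(3,3,2)$ and $M(4,3,2)$}{M(3,3,2) and M(4,3,2)}}
\label{sec-other}

For these two walks we have to check Lemma \ref{lem-return} and the left
column of Lemma \ref{lem-test} again. The rest of the argument then
applies.

\begin{proof}[Proof of Theorem \ref{thm-other}]
Let $Z=S$ for $M(3,3,2)$. For $M(4,3,2)$, let $Z$ be the image of $S$
under $(x_1,x_2,x_3,x_4)\mapsto(x_1,x_3,x_2+x_4)$. The filtration, the
counts $N_{k,n}$ and the two types of departure still refer to $S$. In
both models, $Z$ takes a simple random walk step in $\ZZ^3$ at a first
departure, and a simple random walk step parallel to the $yz$-plane at a
later one.

We begin with Lemma \ref{lem-return}. Along an axis shared by the two
step laws of $S$, each direction always has probability at least $1/6$,
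so \eqref{eq-back} holds with $c=1/18$. Let $U$ consist of the last two
coordinates of $Z$. Given the past, $U$ moves with probability at least
$2/3$, and when it moves, its direction is uniform. Its successive moves
after any bounded stopping time thus form a planar simple random walk,
independent of the history at that time. Let $\sigma$ be a bounded
stopping time. Given $\FF_\sigma$, with probability at least
$\frac23\gamma_{n+1}$ the process $U$ moves at once and then avoids
$U_\sigma$ during $n$ further moves. In that case $S$ does not return to
$S_\sigma$ within $n$ steps. Using this at time $k$ and at the successive
returns to $S_k$ up to time $k+n$, we find
$\PP(N_{k,n}\ge K\mid\FF_k)\le(1-\frac23\gamma_{n+1})^K$. This proves
\eqref{eq-many}.

In Taylor's formula for $f(Z_{k+1})$, the operator $\Delta_{xy}$ at first
departures is replaced by
\[
 \widetilde\Delta=\tfrac13(\Delta_{xy}+\Delta_{xz}+\Delta_{yz}).
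\]
The functions $f_1,f_2,f_3,\rho,\beta$ and the set $W$ are invariant under
the exchange of $y$ and $z$. Hence $\Delta_{xz}$ obeys the same bounds as
$\Delta_{xy}$ in Lemma \ref{lem-test}, and averaging gives
\[
 \rho^2\widetilde\Delta f_1\ge0,\qquad
 \rho^2\widetilde\Delta f_2\ge\frac43-10\beta,\qquad
 \rho^2\widetilde\Delta f_3\ge\frac1{6\delta}\ind_W-4 .
\]
These differ from the left column of \eqref{eq-row1}--\eqref{eq-row3}
only in the numerical constants.

Now evaluate all the functions of Section \ref{sec-main} at $Z_k$ in place
of $S_k$. Since $Z_k$ is a function of $S_k$, the proof of Lemma
\ref{lem-good} is unchanged: we keep the events $\{S_{k+2}=S_k\}$ and
still group times by the vertex of $S$. Proposition \ref{prop-fall}
follows for $Z$, and so does \eqref{eq-window}, because $Z$ has centered
steps of length one. Finally, $|Z_k|\le\sqrt2\,|S_k|$. Thus $S_k=0$
implies $Z_k=0$, and lower bounds on $|Z_k|$ pass to $|S_k|$ up to a
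constant factor. The last two paragraphs of the proof of Theorem
\ref{thm-main} now give \eqref{eq-escape} and \eqref{eq-tail} for $S$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BKS}
I.~Benjamini, G.~Kozma and B.~Schapira.
A balanced excited random walk.
\emph{C. R. Math. Acad. Sci. Paris} 349 (2011), 459--462.

\bibitem{BW}
I.~Benjamini and D.~B. Wilson.
Excited random walk.
\emph{Electron. Comm. Probab.} 8 (2003), 86--92.

\bibitem{CPR}
D.~Camarena, G.~Panizo and A.~F. Ram\'irez.
An overview of the balanced excited random walk.
arXiv:2002.05750, 2020.

\bibitem{DE}
A.~Dvoretzky and P.~Erd\H{o}s.
Some problems on random walk in space.
In \emph{Proceedings of the Second Berkeley Symposium on Mathematical
Statistics and Probability}, University of California Press, 1951,
353--367.

\bibitem{KZ}
E.~Kosygina and M.~P.~W. Zerner.
Excited random walks: results, methods, open problems.
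\emph{Bull. Inst. Math. Acad. Sin. (N.S.)} 8 (2013), 105--157.

\bibitem{PPS}
Y.~Peres, S.~Popov and P.~Sousi.
On recurrence and transience of self-interacting random walks.
\emph{Bull. Braz. Math. Soc. (N.S.)} 44 (2013), 841--867.

\bibitem{PQ}
Y.~Peres and S.~Qin.
Transience of a balanced excited random walk with vertical motion on
return visits.
arXiv:2611.41119, 2026.

\bibitem{PSS}
Y.~Peres, B.~Schapira and P.~Sousi.
Martingale defocusing and transience of a self-interacting random walk.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016), 1009--1022.

\bibitem{Qin}
S.~Qin.
Transience of overlapping balanced excited random walks in dimensions at
least three.
arXiv:2611.41075, 2026.

\end{thebibliography}
\end{document}
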